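\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mfP}{\mathfrak P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ch}[1]{\check{G}_{#1}}
\newcommand{\HL}[1]{\Hom_{L\textup{-series}}(\Ch{K}[#1],\Ch{K'}[#1])}
\newcommand{\HLfull}{\Hom_{L\textup{-series}}(\Ch{K},\Ch{K'})}

\begin{document}

\title[A sharp bound for $L$-series and field homomorphisms]{A sharp bound for recovering homomorphisms of number fields from $L$-series}
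\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11R37, 11R42}
\keywords{Class field theory, $L$-series, embeddings of number fields}

\begin{abstract}
Smit proved that the homomorphisms $K\to K'$ between two number fields correspond bijectively to the homomorphisms between their groups of $l$-torsion Dirichlet characters under which every $L$-series divides that of the image, provided the prime $l$ exceeds the square of the degree of the common Galois closure. We prove this for all primes $l\geq [K':\Q]/[K:\Q]$. The bound is sharp: the statement fails in relative degree $l+1$ when $l$ is $2$ or a Mersenne prime, and in relative degree $2l$ for all other $l$. We also classify the homomorphisms of the full character groups that satisfy the divisibility condition, and so answer a question of Smit in the negative.
\end{abstract}

\maketitle

\section*{Introduction}
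It has been known since Ga{\ss}mann \cite{gassmann} that different number fields can share a zeta function. The absolute Galois group, on the other hand, determines a number field together with its automorphisms, by the theorem of Neukirch and Uchida \cite{neukirch,uchida}. The same is true of a much more accessible object: the group $\Ch K$ of Dirichlet characters of $K$, with each character labelled by its $L$-series. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS} showed that it determines $K$. Smit \cite{smitiso} then showed, for every prime $l$, that the isomorphisms $K\to K'$ correspond to the $L$-series preserving isomorphisms $\Ch K[l]\to\Ch{K'}[l]$ of $l$-torsion subgroups; the case $l=2$ is due to Dalla Torre. Zheng \cite{zheng} recently obtained an isomorphism theorem for characters with restricted ramification.

To detect embeddings that need not be isomorphisms, Smit \cite{smithom} replaced equality of $L$-series by divisibility. Write $L(\chi,s)=\prod_p L_p(\chi,p^{-s})^{-1}$, where $p$ runs over the prime numbers and $L_p(\chi,T)$ is a polynomial.

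\begin{definition*}
The set $\HL{m}$ consists of the group homomorphisms $\psi\colon\Ch K[m]\to\Ch{K'}[m]$ such that $L_p(\chi,T)$ divides $L_p(\psi(\chi),T)$ for all $\chi$ and all $p$. We allow $m=\infty$, with $\Ch K[\infty]=\Ch K$.
\end{definition*}

Restriction of characters along a field homomorphism $\tau\colon K\to K'$ is such a map; we denote it by $\iota_\tau$, and put $\Omega(\tau)=\iota_\tau$. The main theorem of \cite{smithom} says that $\Omega$ is a bijection onto $\HL l$ for primes $l>[N:\Q]^2$, where $N$ is the Galois closure of $KK'$. We know of no later improvement of this bound, which is at least $([K':\Q]!)^2$ for a generic field $K'$. The counterexamples of \cite[\S 6]{smithom} have $K=\Q$, $l\geq5$ and $[K':\Q]=(l-1)!$. We show that it is enough to bound the quotient of the two degrees.

\begin{theoremA}\label{thmA}
Let $K$ and $K'$ be number fields, and let $l$ be a prime number with
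\[
l\geq\frac{[K':\Q]}{[K:\Q]}.
\]
Then $\Omega\colon\Hom(K,K')\to\HL l$ is a bijection. The same holds for the $m$-torsion, for any integer $m\geq2$ all of whose prime factors satisfy this inequality.
\end{theoremA}

No embedding of $K$ into $K'$ is assumed to exist. For fields of equal degree the condition on $l$ is empty, so Theorem~\ref{thmA} contains the bijections of both \cite{smitiso} and \cite{smithom}. The bound cannot be lowered by $1$, and for no prime can the range of degrees be doubled.

\begin{theoremA}\label{thmB}
Let $l$ be a prime number.
\begin{enumerate}
\item Put $d=l+1$ if $l$ is $2$ or a Mersenne prime, and $d=2l$ otherwise. Every number field $K$ has an extension $K'$ of degree $d$ for which $\HL l$ is uncountable.
\item There are number fields $K,K'$ for which $\Hom(K,K')$ is empty but $\HL l$ is not.
\end{enumerate}
\end{theoremA}

The proof in \cite{smithom} matches primes of $K$ with primes of $K'$ and then applies the pigeonhole principle in $\Gal(N/\Q)$. We use the same arithmetic tools, the theorems of Chebotarev and Grunwald--Wang, but construct no map of primes. An averaging argument shows that, over a Galois closure and on a subgroup of finite index, $\psi$ is a linear combination of restriction maps. The coefficients form a Galois-invariant matrix, and the local factors at ramified primes force each row of this matrix to have a single nonzero entry. This produces the embedding. Ramified characters are used once more to remove the remaining error.

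Smit left open whether there is a bijection for the full character groups. Here we obtain a classification with no hypothesis on the fields.

\begin{theoremA}\label{thmC}
Let $K$ and $K'$ be number fields. The elements of $\HLfull$ are exactly the maps $\chi\mapsto\iota_\tau(\chi)\,\varepsilon(\chi)$, where $\tau\in\Hom(K,K')$ and $\varepsilon\colon\Ch K\to\Ch{K'}$ is a homomorphism with the following property: whenever $\chi$ is unramified at a prime $\mfp$, the character $\varepsilon(\chi)$ has value $1$ at some prime of $K'$ over $\tau(\mfp)$. The pair $(\tau,\varepsilon)$ is unique.

The map $\Omega\colon\Hom(K,K')\to\HLfull$ is a bijection if $[K':\Q]<3[K:\Q]$. Every $K$ has a cubic extension $K'$ for which $\HLfull$ is uncountable.
\end{theoremA}

One question is not settled here. If $l$ is odd and not a Mersenne prime, the least relative degree of an extension for which $\Omega$ fails to be bijective on $l$-torsion lies between $l+1$ and $2l$, and we do not know its exact value. For $K=\Q$ it is at least $3(l+1)/2$ (Proposition~\ref{prop:Q}). So the primes for which one can take $d=l+1$ in Theorem~\ref{thmB} are exactly those listed.

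\section{Preliminaries}
Throughout, $K$ and $K'$ are number fields of degrees $n$ and $n'$. Primes of number fields are finite primes, and $f_\mfp$ is the inertia degree of $\mfp$ over $\Q$. The letters $l$ and $p$ denote prime numbers, and $\zeta=\exp(2\pi i/l)$.

\subsection*{Dirichlet characters}
For a field $F$ with absolute Galois group $G_F$, let $\Ch F$ be the group of continuous homomorphisms $G_F\to\mathbb C^\times$. They all have finite order. A field homomorphism $\tau\colon F\to F'$ gives a restriction map $\iota_\tau\colon\Ch F\to\Ch{F'}$, and $\iota_{\sigma\circ\tau}=\iota_\sigma\circ\iota_\tau$. For $\chi\in\Ch K$ we write $\chi_\mfp$ for its restriction to the completion $K_\mfp$. We let $\chi(\mfp)$ be the value at Frobenius if $\chi_\mfp$ is unramified, and $0$ otherwise. Thus $\chi(\mfp)=1$ exactly when $\chi_\mfp$ is trivial.

The Grunwald--Wang theorem \cite[Ch.\ X, Thm.\ 5]{artintate} implies that for every finite set $S$ of primes of $K$ and every prime $l$, the maps
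\[
\Ch K\to\prod_{\mfp\in S}\Ch{K_\mfp}\qquad\text{and}\qquad \Ch K[l]\to\prod_{\mfp\in S}\Ch{K_\mfp}[l]
\]
are surjective.

\begin{lemma}\label{lem:GW}
If $A_0\subseteq\Ch K[l]$ is a subgroup of finite index, then $A_0\to\prod_{\mfp\mid p}\Ch{K_\mfp}[l]$ is surjective for all but finitely many $p$.
\end{lemma}

\begin{proof}
If surjectivity fails for $k$ values of $p$, then $\Ch K[l]/A_0$ maps onto the product of the $k$ nontrivial cokernels, by Grunwald--Wang. This bounds $k$.
\end{proof}

\subsection*{Local factors}
Put $L_\mfp(\chi,T)=1-\chi(\mfp)T^{f_\mfp}$, so that $L_p(\chi,T)=\prod_{\mfp\mid p}L_\mfp(\chi,T)$. Once $\tau\colon K\to K'$ is fixed, $\mfq\mid\mfp$ means that $\mfq$ is a prime of $K'$ with $\tau^{-1}(\mfq)=\mfp$.

\begin{lemma}\label{lem:factor}
Let $\tau\in\Hom(K,K')$, let $\chi\in\Ch K$ be unramified at $\mfp$, let $\mfq\mid\mfp$, and let $\eta\in\Ch{K'}$. If $\eta(\mfq)=1$, then $L_\mfp(\chi,T)$ divides $L_\mfq(\iota_\tau(\chi)\eta,T)$. Otherwise these polynomials have no common zero.
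\end{lemma}

\begin{proof}
With $U=\chi(\mfp)T^{f_\mfp}$, they are $1-U$ and $1-\eta(\mfq)U^{f_\mfq/f_\mfp}$.
\end{proof}

\section{Main theorem}
We split Theorem~\ref{thmA} into three statements.

\begin{theorem}\label{thm:main}
Let $m\geq2$ be an integer with least prime factor $l$, and assume $n'\leq ln$. Let $\psi\in\HL m$.
\begin{enumerate}
\item Distinct elements of $\Hom(K,K')$ induce distinct maps on $\Ch K[l]$.
\item There is a $\tau\in\Hom(K,K')$ such that $\psi$ and $\iota_\tau$ agree on a subgroup of finite index in $\Ch K[l]$.
\item For such a $\tau$, the maps $\psi$ and $\iota_\tau$ agree on all of $\Ch K[m]$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:twists} studies twists of the restriction map, and Section~\ref{sec:matrices} proves the combinatorial statement behind part (2). Theorem~\ref{thm:main} is proved in Section~\ref{sec:proofs}. Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:full} treats the full character group.

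\section{Twists of the restriction map}\label{sec:twists}
The following notion is modelled on the counterexample in \cite[\S 6]{smithom}.

\begin{definition}
Let $\tau\in\Hom(K,K')$ and $2\leq m\leq\infty$. A homomorphism $\varepsilon\colon\Ch K[m]\to\Ch{K'}[m]$ is \emph{admissible} for $\tau$ if for every $\chi$, and every $\mfp$ at which $\chi$ is unramified, there is a $\mfq\mid\mfp$ with $\varepsilon(\chi)(\mfq)=1$.
\end{definition}

\begin{lemma}\label{lem:admissible}
If $\varepsilon$ is admissible for $\tau$, then the pointwise product $\iota_\tau\cdot\varepsilon$ lies in $\HL m$. In particular $\iota_\tau$ does.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:factor} to each $\mfp\mid p$ at which $\chi$ is unramified. The primes $\mfq$ obtained are distinct, and the remaining $\mfp$ have $L_\mfp(\chi,T)=1$.
\end{proof}

The next lemma limits the possible twists. It uses the familiar link between monomial groups in which every element has eigenvalue $1$ and coverings of abelian groups by subgroups; see for instance \cite[\S 3]{zalesski}.

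\begin{lemma}\label{lem:eigenvalue}
Let $K'/K$ be an extension of degree $d$, let $\eta\in\Ch{K'}$, and let $r$ be a prime number. Suppose that for all but finitely many $p\equiv1\pmod r$, and every prime $\mfp\mid p$ of $K$, there is a $\mfq\mid\mfp$ with $\eta(\mfq)=1$. Then no prime $l\geq\max(d,r)$ divides the order of $\eta$.
\end{lemma}

\begin{proof}
Suppose one does. The hypothesis passes to powers of $\eta$, so we may assume that $\eta$ has order $l$. Write $\rho=\operatorname{Ind}_{G_{K'}}^{G_K}\eta$ in its standard basis. Then $\Gamma=\rho(G_K)$ consists of monomial $d\times d$ matrices whose nonzero entries lie in $\mu_l$, and it permutes the coordinate lines transitively. Let $\Delta$ be its subgroup of diagonal matrices.

The stabiliser of the first line is $\rho(G_{K'})$. It acts on this line through $\eta$, and its quotient by $\Delta$ embeds in $S_{d-1}$, whose order is prime to $l$. So the first diagonal entry is a nontrivial character of $\Delta$. By transitivity, so are the others. Their kernels are $d\leq l$ subgroups of index $l$ with a common element, and therefore do not cover $\Delta$. Hence some $\delta\in\Delta$ does not have eigenvalue $1$.

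The degree of $K(\mu_r)/K$ is less than $l$, and $\delta$ has order $l$. Thus $\delta=\rho(g)$ for some $g$ fixing $\mu_r$. By the Chebotarev density theorem, there are infinitely many primes $\mfp$ of $K$ with norm a prime $p\equiv1\pmod r$ such that
\[
\prod_{\mfq\mid\mfp}L_\mfq(\eta,T)=\det(1-\delta T).
\]
The right side does not vanish at $T=1$, contrary to the hypothesis.
\end{proof}

\section{Invariant matrices}\label{sec:matrices}
Let $V=\F_l^2$. For a tuple $v$ of elements of $V$, let $z(v)$ be the number of its members equal to $0\in V$. In the application, $V$ will be the group of local characters at a split prime, including the ramified ones.

\begin{proposition}\label{prop:matrix}
Let a group $G$ act transitively on sets $X$ and $Y$ of sizes $n$ and $n'\leq ln$. Let $M=(M_{yx})$ be a $Y\times X$ matrix over $\F_l$ with all row sums equal to $1$, such that $M_{\sigma y,\sigma x}=M_{yx}$ for all $\sigma\in G$. Suppose that
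\begin{equation}\label{eq:z}
z(v)\leq z(Mv)\qquad\text{for all }v\in V^X.
\end{equation}
Then every row of $M$ has exactly one nonzero entry.
\end{proposition}

\begin{proof}
We call the elements of $X$ points, and say that row $y$ \emph{contains} $x$ if $M_{yx}\neq0$, and \emph{vanishes} if $(Mv)_y=0$. All rows have the same entries up to order. Let $s\geq1$ be the number of nonzero ones. Every point is then contained in exactly $D=sn'/n$ rows. Assume $s\geq2$.

\smallskip
\noindent\textbf{Step 1: $s\leq3$.} Choose the $v_x$ independently: with probability $\theta$ put $v_x=0$, and otherwise draw $v_x$ uniformly from $V$. Then $(Mv)_y$ is uniform as soon as one of the $s$ points of the row was drawn uniformly. Taking expectations in \eqref{eq:z} and multiplying by $l^2$ gives
\begin{equation}\label{eq:theta}
n\big(1+(l^2-1)\theta\big)\leq n'\big(1+(l^2-1)\theta^s\big).
\end{equation}
For $s\geq4$ and $\theta=1/l$ this implies $1+l-l^{-1}\leq l+l^{-1}-l^{-3}$, which is false for $l\geq2$.

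\smallskip
\noindent\textbf{Step 2: the graphs $\Lambda_x$.} Fix a point $x$, and consider the $v$ of the form
\begin{equation}\label{eq:standard}
v_x=0,\qquad v_b=(1,t_b)\quad\text{for }b\neq x.
\end{equation}
The first coordinate of $(Mv)_y$ is $1-M_{yx}$, so only rows with $M_{yx}=1$ can vanish. Such a row exists by \eqref{eq:z}, and its other entries sum to zero. Hence $s=3$, and the nonzero entries of a row are $1,\alpha,-\alpha$ for some $\alpha$.

Let $\Lambda_x$ be the multigraph, without isolated vertices, that has one edge $bc$ for each row $y$ with $M_{yx}=1$ and support $\{x,b,c\}$. This row vanishes on \eqref{eq:standard} exactly when $t_b=t_c$. So by \eqref{eq:z}, the graph $\Lambda_x$ has no proper colouring with $l$ colours. By transitivity, all the $\Lambda_x$ are isomorphic.

\smallskip
\noindent\textbf{Step 3: odd $l$.} At most two entries of a row equal $1$, so $\Lambda_x$ has at most $2n'/n\leq2l$ edges. Delete a vertex $b$. At most $2l-1<\binom{l+1}2$ edges remain. In a proper colouring with the fewest colours, any two colour classes are joined by an edge; so the remaining graph has a proper colouring $t$ with values in $\F_l$. Extend $t$ arbitrarily to $X\setminus\{x,b\}$, define $v$ by \eqref{eq:standard} away from $b$, and let $v_b$ run through $V$. Rows not containing $b$ never vanish, and each of the $D$ rows containing $b$ vanishes exactly once. Summing \eqref{eq:z} over the $l^2$ choices gives $l^2+1\leq D\leq3l$, which is false for $l\geq3$.

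\smallskip
\noindent\textbf{Step 4: the possible graphs for $l=2$.} Now rows are triples of points, possibly repeated, and $\Lambda_x$ is a non-bipartite multigraph with $D\leq6$ edges. Taking $\theta=1/2$ in \eqref{eq:theta} gives $n'/n\geq20/11$. Hence $D=6$ and $n'=2n$. All triples that occur do so equally often. If they are repeated, then $\Lambda_x$ is a triangle with doubled edges.

Suppose they are not, so that $\Lambda_x$ is simple. The degree of $b$ in $\Lambda_x$ is the number of rows containing both $x$ and $b$, and so equals the degree of $x$ in $\Lambda_b$. Let $k_1,k_2,k_3$ be these numbers for the three pairs in a row; up to order they do not depend on the row. Each row contributes an edge to three of the graphs, and the ends of these edges have degrees $\{k_1,k_2\}$, $\{k_1,k_3\}$ and $\{k_2,k_3\}$. Since $n'=2n$, the list of end degrees of the six edges of $\Lambda_x$ consists of these three pairs, each taken twice.

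If some $k_i$ were $1$, then four edges would be pendant and there would be no odd cycle. So all degrees are at least $2$. The degree sequence $(3,3,2,2,2)$ is impossible: if the two vertices of degree $3$ are adjacent, the pair $\{3,3\}$ occurs only once, and if they are not, the graph is bipartite. The remaining sequences are $(3,3,3,3)$, $(4,2,2,2,2)$ and $(2,2,2,2,2,2)$. They give the complete graph on four vertices, two triangles with a common vertex, and two disjoint triangles.

\smallskip
\noindent\textbf{Step 5: conclusion for $l=2$.} First let $\Lambda_x$ be the complete graph on four vertices or the doubled triangle. Let $C$ consist of $x$ and the vertices of $\Lambda_x$. Any two points of $C$ share a row, and every point shares a row with exactly $|C|-1$ others. So a row that meets $C$ lies in $C$. Give two points of $C$ the values $(1,0)$ and $(1,1)$, the rest of $C$ the value $0$, and all other points the value $(1,0)$. A row vanishes only if its three points have value $0$. If $|C|=5$, then $z(v)=3$ and $z(Mv)\leq1$. If $|C|=4$, then $z(v)=2$ and $z(Mv)=0$. Both contradict \eqref{eq:z}.

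Finally, let $\Lambda_x$ consist of two triangles with at most one common vertex. A triangle $abc$ of $\Lambda_x$ has a vertex of degree $2$, say $a$. Then $x$ has degree $2$ in $\Lambda_a\cong\Lambda_x$, so its neighbours $b$ and $c$ there are adjacent. Thus all four triples in $\{x,a,b,c\}$ are rows. Call a set of four points with this property a \emph{block}. Every point lies in exactly two blocks, and every row in exactly one.

Form the $4$-regular multigraph whose vertices are the blocks and whose edges are the points. It has no loops, and two blocks share at most two points. Hence a shortest cycle, possibly of length two, has no chord. Give its edges the value $0$. At each block on the cycle, give the other two points the values $(1,0)$ and $(1,1)$; this is consistent because there is no chord. Give all remaining points the value $(1,0)$. If row $y$ contains no point of value $0$, then $(Mv)_y$ has first coordinate $1$. Any other row lies in a block with values $0,0,(1,0),(1,1)$, no three of which sum to zero. So $z(Mv)=0<z(v)$, a contradiction.
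\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Uniqueness of the embedding}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\tau\neq\tau'$, and choose an embedding $j\colon K'\to\Q_p$ for some $p$. Then $j\circ\tau$ and $j\circ\tau'$ are completions of $K$ at two different primes. By Grunwald--Wang, some $\chi\in\Ch K[l]$ is trivial at one and nontrivial at the other. Hence $\iota_\tau(\chi)\neq\iota_{\tau'}(\chi)$.
\end{proof}

\subsection{Construction of the embedding}
In this subsection we identify $\mu_l$ with $\F_l$ by $\zeta^a\mapsto a$ and write $l$-torsion characters additively. Let $N$ be a finite Galois extension of $\Q$ containing $K$, $K'$ and $\mu_{2l}$. The group $G=\Gal(N/\Q)$ acts transitively on $X=\Hom(K,N)$ and on $Y=\Hom(K',N)$. Consider the linear maps
\[
e_x=\iota_x\quad(x\in X),\qquad h_y=\iota_y\circ\psi\quad(y\in Y)
\]
from $\Ch K[l]$ to $\Ch N[l]$. For $\sigma\in G$ we have
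\begin{equation}\label{eq:equivariant}
\iota_\sigma\circ e_x=e_{\sigma x},\qquad\iota_\sigma\circ h_y=h_{\sigma y}.
\end{equation}

Let $p$ be totally split in $N$, and let $j\colon N\to\Q_p$ be an embedding. As $p\equiv1\pmod l$, we can identify $\Ch{\Q_p}[l]$ with $V=\F_l^2$ so that $(0,a)$ is the unramified character with value $a$ at Frobenius. The maps $j\circ x$ and $j\circ y$ are the completions of $K$ and $K'$ at their primes over $p$. Comparing the multiplicities of the zero $\zeta^{-a}$ in $L_p(\chi,T)$ and $L_p(\psi(\chi),T)$ gives
\begin{equation}\label{eq:count}
\#\{x:\iota_j(e_x(\chi))=(0,a)\}\leq\#\{y:\iota_j(h_y(\chi))=(0,a)\}
\end{equation}
for all $\chi\in\Ch K[l]$ and $a\in\F_l$.

Choose a subgroup $A_0\subseteq\Ch K[l]$ of finite index such that the span $W$ of the restrictions to $A_0$ of all $e_x$ and $h_y$ has the least possible dimension. From now on, $e_x$ and $h_y$ denote these restrictions. Every nonzero $w\in W$ has infinite image, for otherwise we could lower the dimension by passing to $\ker w$.

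\begin{lemma}\label{lem:functional}
Every linear form $\varphi\colon W\to\F_l$ satisfies
\[
\#\{x:\varphi(e_x)=0\}\leq\#\{y:\varphi(h_y)=0\}.
\]
\end{lemma}

\begin{proof}
Choose a finite subgroup $A'\subseteq A_0$ with $|w(A')|>|W|$ for all nonzero $w\in W$. The kernels of these $w$ are too small to cover $A'$. So there is a $\chi\in A'$ for which $w\mapsto w(\chi)$ embeds $W$ in $\Ch N[l]$. Dually, $G_N$ maps onto $\Hom(W,\F_l)$. By the Chebotarev density theorem, $\varphi$ is the image of Frobenius at a prime of $N$ that lies over a totally split $p$ and at which all $w(\chi)$ are unramified. If $j$ is the completion at this prime, then $\iota_j(w(\chi))=(0,\varphi(w))$ for all $w\in W$. Now use \eqref{eq:count} with $a=0$.
\end{proof}

\begin{lemma}\label{lem:span}
The $e_x$ span $W$.
\end{lemma}

\begin{proof}
Let $E$ be their span, and suppose $E\neq W$. By \eqref{eq:equivariant} and transitivity, no $h_y$ lies in $E$. As $\varphi$ runs over the linear forms vanishing on $E$, the number $\#\{y:\varphi(h_y)=0\}$ therefore has average $n'/l$. For $\varphi=0$ it is $n'$, which exceeds the average. So for some $\varphi$ it is less than $n'/l\leq n$. This $\varphi$ vanishes on all $n$ elements $e_x$, contradicting Lemma~\ref{lem:functional}.
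\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:GW} we can choose $p$ and $j$ so that
\[
A_0\to V^X,\qquad\chi\mapsto v=\big(\iota_j(e_x(\chi))\big)_{x\in X}
\]
is surjective. In particular the $e_x$ are linearly independent. By Lemma~\ref{lem:span} there is a unique matrix $M$ with $h_y=\sum_xM_{yx}e_x$, and by \eqref{eq:equivariant} it is $G$-invariant. Moreover $\iota_j(h_y(\chi))=(Mv)_y$.

Apply \eqref{eq:count} with $a=1$ and all $v_x=(0,1)$. It shows that one row sum of $M$ is $1$, and hence that all are. With $a=0$ and arbitrary $v$ it gives \eqref{eq:z}. So Proposition~\ref{prop:matrix} applies.

Fix $y\in Y$. Then $h_y=e_x$ for a unique $x$, and the stabiliser of $y$ in $G$ fixes $x$. By Galois theory $x(K)\subseteq y(K')$, so $x=y\circ\tau$ with $\tau\in\Hom(K,K')$. The equality $h_y=e_x$ says that $\psi-\iota_\tau$ maps $A_0$ into the kernel of $\iota_y$. This kernel is finite, as it consists of characters of $\Gal(N/y(K'))$. Hence $\psi=\iota_\tau$ on a subgroup of finite index in $A_0$.
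\end{proof}

\subsection{Removing the twist}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $A_1\subseteq\Ch K[l]$ be a subgroup of finite index on which $\psi=\iota_\tau$. Take $\chi\in\Ch K[m]$ and put $\eta=\psi(\chi)\iota_\tau(\chi)^{-1}$. Let $p\equiv1\pmod l$. After discarding finitely many $p$, we may assume that $p$ is unramified in $K'$, that $\chi$ and $\eta$ are unramified over $p$, and that the map of Lemma~\ref{lem:GW} is surjective for $A_1$.

Given $\mfp\mid p$, choose $\lambda\in A_1$ trivial at $\mfp$ and ramified at all other primes of $K$ over $p$. This is possible because $p\equiv1\pmod l$. Then $\chi\lambda$ is ramified at those other primes, and $\psi(\chi\lambda)=\iota_\tau(\chi\lambda)\eta$ is ramified at all primes of $K'$ over them. The divisibility condition for $\chi\lambda$ at $p$ thus reads
\[
L_\mfp(\chi,T)\ \Big|\ \prod_{\mfq\mid\mfp}L_\mfq(\iota_\tau(\chi)\eta,T).
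\]
By Lemma~\ref{lem:factor}, $\eta(\mfq)=1$ for some $\mfq\mid\mfp$. Since $[K':\tau(K)]\leq l$, Lemma~\ref{lem:eigenvalue} with $r=l$ shows that all prime factors of the order of $\eta$ are less than $l$. This order divides $m$, so $\eta=1$.
\end{proof}

\section{Counterexamples for small $l$}\label{sec:counter}
\subsection{Relative degrees $l+1$ and $2l$}
As in \cite[\S 6]{smithom}, we twist by a character that has value $1$ somewhere over every prime. To obtain small degrees we use Shafarevich's theorem in the form observed by Sonn \cite[\S 2]{sonn}: over any number field, every finite solvable group is the Galois group of an extension all of whose decomposition groups are cyclic. The following contains Theorem~\ref{thmB}(1).

\begin{theorem}\label{thm:sharp}
Let $l$ and $d$ be as in Theorem~\ref{thmB}. Every number field $K$ has an extension $K'$ of degree $d$ such that $\HL m$ is uncountable for $m=l$ and for $m=\infty$.
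\end{theorem}

\begin{proof}
We first find a solvable group $\Gamma$, a subgroup $H$ of index $d$, and a character $\eta$ of $H$ of order $l$, such that every cyclic subgroup of $\Gamma$ has a conjugate $C$ with $C\cap H\subseteq\ker\eta$.

For $l=2$, take $\Gamma=A_4$, let $H$ be its subgroup of order $4$, and let $\eta$ be any nontrivial character. The condition holds because all involutions are conjugate. For odd $l$ it suffices that $H$ has order $l$ and is not normal, since a cyclic group contains at most one conjugate of $H$. If $l+1$ is a power of $2$, take $\Gamma=\F_{l+1}\rtimes\F_{l+1}^\times$ and $H=\F_{l+1}^\times$. Otherwise take $\Gamma=(C_l\times C_l)\rtimes C_2$, with $C_2$ exchanging the factors, and $H=C_l\times1$.

Realise $\Gamma$ over $K$ with cyclic decomposition groups, and let $K'$ be the fixed field of $H$. Then over every prime $\mfp$ of $K$ there is a prime $\mfq$ of $K'$ with $\eta(\mfq)=1$. So every homomorphism $\Ch K[m]\to\langle\eta\rangle$ is admissible for the inclusion. By Lemma~\ref{lem:admissible}, it remains to see that there are uncountably many of these, that is, that $\Ch K[m]$ has an infinite quotient of exponent $l$.

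For $m=l$ this is immediate from Grunwald--Wang. For $m=\infty$, take any $k$ primes $\mfp$ with $\mu_l\subseteq K_\mfp$. View $\chi_\mfp$ as a character of $K_\mfp^\times$ by class field theory, and restrict it to $\mu_l$. By Grunwald--Wang this maps $\Ch K$ onto $C_l^k$, and $k$ is arbitrary.
\end{proof}

For the other primes, degree $l+1$ does not suffice over $\Q$. We use a theorem of Blokhuis \cite{blokhuis}, in the form given in \cite[Cor.\ 3.15]{SW}: in a projective space over $\F_l$, a set of fewer than $3(l+1)/2$ points that meets every hyperplane contains a line.

\begin{proposition}\label{prop:Q}
Let $l$ be an odd prime that is not a Mersenne prime. If $K=\Q$ and $n'<3(l+1)/2$, then the restriction map $\iota$ is the only element of $\HL l$.
\end{proposition}

\begin{proof}
Suppose $\eta=\psi(\chi)\iota(\chi)^{-1}$ is nontrivial for some $\psi$ and $\chi$. By Lemma~\ref{lem:factor}, over all but finitely many $p$ there is a $\mfq$ with $\eta(\mfq)=1$. Put $d=n'$. Then $d>l$ by Lemma~\ref{lem:eigenvalue}, and $d<2l$. Define $\Gamma$ and $\Delta$ as in the proof of that lemma. By Chebotarev's theorem, every element of $\Gamma$ has eigenvalue $1$.

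Suppose $\Delta=1$. Then $\Gamma$ is a transitive subgroup of $S_d$ whose point stabiliser has a normal subgroup of index $l$. The order of this normal subgroup is prime to $l$, because $l^2\nmid d!$. The group $\Gamma$ contains an $l$-cycle and $l>d/2$, so it is primitive. By Jordan's theorem \cite[Thm.\ 13.2]{wielandt}, a primitive group of degree $d$ containing an $l$-cycle is $(d-l+1)$-transitive. Fixing $d-l-1$ points, we obtain a $2$-transitive group of degree $l+1$. Its point stabiliser is transitive of prime degree $l$, and has a normal subgroup of index $l$ and order prime to $l$. That subgroup is intransitive, hence trivial. So the group of degree $l+1$ is sharply $2$-transitive, and the even number $l+1$ is a prime power. This was excluded.

Suppose $\Delta\neq1$. The $d$ diagonal entries are nonzero vectors spanning the dual $\F_l$-space $\Delta^*$. They are permuted transitively by $\Gamma$, and every hyperplane contains one of them. So the set they define in the projective space of $\Delta^*$ contains a line. This line is unique, as $d<2l$, and by transitivity it is the whole set. Therefore $\dim\Delta^*=2$ and $l+1$ divides $d$. Thus $d=l+1$, and each one-dimensional subspace contains exactly one of the vectors. The image of $\Gamma$ in $\mathrm{GL}(\Delta^*)$ has even order, so it contains an involution. This involution has eigenvalue $-1$, and hence sends one of the vectors to its negative, a contradiction.
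\end{proof}

\subsection{Divisibility without an embedding}
\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Choose a prime $r\equiv1\pmod l$ and put $n=l^3r$. Let $K$ be a field of degree $n$ whose Galois closure $N$ has group $G=S_n$ and in which $l$ splits completely. One obtains such a field by weak approximation, prescribing the factorisation of a polynomial over $\Q_l$ and modulo a few other primes. Identify $G$ with the symmetric group on $X=\Hom(K,N)$. Let $h\in G$ be a product of $l^3$ disjoint $r$-cycles, let $C\subseteq X$ be one of its orbits, and let $K_1$ be the fixed field of $h$.

For $\chi\in\Ch K[l]$, the character $\prod_{x\in C}\iota_x(\chi)$ of $G_N$ is invariant under $h$. Since $[N:K_1]=r$ is prime to $l$, it is the restriction of a unique $\psi_1(\chi)\in\Ch{K_1}[l]$. The map $\psi_1$ is a homomorphism. We claim that $L_\mfp(\chi,T)$ divides $L_p(\psi_1(\chi),T)$ for every $\mfp\mid p$.

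We may assume that $\chi$ is unramified at $\mfp$. Choose a prime $\mfP$ of $N$ and $x_0\in X$ with $x_0^{-1}(\mfP)=\mfp$. Put $c_x=\iota_x(\chi)_\mfP$. These characters lie in $\Ch{N_\mfP}[l]$, which has order at most $l^3$, because either $p\neq l$ or $N_\mfP=\Q_l$. So $c_x$ is constant on some set $S\subseteq X\setminus\{x_0\}$ of size $r-1$.

Consider the elements $ghg^{-1}$ with $g\in G$ and $gC=S\cup\{x_0\}$. On the other $n-r\geq5$ points they generate a nontrivial normal subgroup of $S_{n-r}$, which is not solvable. The decomposition group of $\mfP$ is solvable, so it misses $ghg^{-1}$ for some such $g$. (Solvability is used in the same way in the argument of Lenstra and Stevenhagen in \cite[\S 6]{smithom}.) As $h$ has prime order, $g$ identifies the completion of $K_1$ at $\mfq=g^{-1}(\mfP)\cap K_1$ with $N_\mfP$. Under this identification
\[
\psi_1(\chi)_\mfq=\prod_{x\in gC}c_x=c_{x_0},
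\]
because $l$ divides $|S|$. Hence $L_\mfq(\psi_1(\chi),T)=L_\mfP(\iota_{x_0}(\chi),T)$, and the claim follows from Lemma~\ref{lem:factor}.

Thus $L_p(\chi,T)$ divides $L_p(\psi_1(\chi),T)^n$. Let $F$ be a multiquadratic field of degree at least $8n$, linearly disjoint from $N$. Put $K'=K_1F$, and let $\psi(\chi)$ be the restriction of $\psi_1(\chi)$ to $K'$. All local degrees of $F$ are at most $8$, so there are at least $n$ primes of $K'$ over each prime of $K_1$. By Lemma~\ref{lem:factor}, $L_p(\psi_1(\chi),T)^n$ divides $L_p(\psi(\chi),T)$. So $\psi\in\HL l$. An embedding $K\to K'$ would have image in $K'\cap N=K_1$. It would then be a fixed point of $h$ in $X$, and there is none.
\end{proof}

\section{The full character group}\label{sec:full}
\begin{proof}[Proof of Theorem~\ref{thmC}]
The condition on $\varepsilon$ in the theorem is admissibility, so the maps described lie in $\HLfull$ by Lemma~\ref{lem:admissible}.

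Conversely, let $\psi\in\HLfull$. By Theorem~\ref{thmA}, for each prime $l\geq n'/n$ there is a $\tau_l$ with $\psi=\iota_{\tau_l}$ on $\Ch K[l]$. Since $\Hom(K,K')$ is finite, some $\tau$ equals $\tau_l$ for infinitely many $l$. We show that $\varepsilon(\chi)=\psi(\chi)\iota_\tau(\chi)^{-1}$ is admissible for $\tau$.

Let $\chi$ be unramified at $\mfp\mid p$, and let $t$ be a zero of $L_\mfp(\chi,T)$. It is a root of unity. Choose $l>n'$ with $\tau_l=\tau$, dividing neither the order of $t$ nor that of $\psi(\chi)$. By Grunwald--Wang there is a $\lambda\in\Ch K[l]$ with $\lambda(\mfp)=1$ and $\lambda(\mfp')=\zeta$ for all other $\mfp'\mid p$. Then $t$ is a zero of $L_p(\chi\lambda,T)$, and hence of $L_p(\psi(\chi)\iota_\tau(\lambda),T)$. So there are $\mfp'\mid p$ and $\mfq\mid\mfp'$ with
\[
\psi(\chi)(\mfq)\cdot\lambda(\mfp')^{f_\mfq/f_{\mfp'}}\cdot t^{f_\mfq}=1.
\]
The outer factors have order prime to $l$, and the middle one has order $l$ unless $\mfp'=\mfp$. Therefore $\mfq\mid\mfp$, and $t$ is a zero of $L_\mfq(\psi(\chi),T)$. Lemma~\ref{lem:factor} gives $\varepsilon(\chi)(\mfq)=1$, as required.

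If $\varepsilon$ is admissible for any $\tau$, then Lemma~\ref{lem:eigenvalue} with $r=2$ shows that all prime factors of the order of $\varepsilon(\chi)$ are less than the integer $d=n'/n$. In particular $\varepsilon$ is trivial on $\Ch K[l]$ for $l\geq d$. So $\psi$ determines $\tau$, by Theorem~\ref{thmA}, and hence also $\varepsilon$. If $n'<3n$, then $d\leq2$ and $\varepsilon$ is trivial, so $\Omega$ is a bijection. The last assertion is Theorem~\ref{thm:sharp} with $l=2$ and $m=\infty$.
\end{proof}

\end{document}
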